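\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\MAPF}{\textsc{MAPF}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}

\title{Multiagent Path Finding on Centralized Networks:\\ Polynomial Kernels and a Sharp Density Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Multiagent Path Finding} (\MAPF), agents on a graph must reach prescribed targets in as few synchronous turns as possible, without sharing a vertex or crossing an edge in opposite directions. Fioravantes et al.\ (AAAI'25) proved that \MAPF{} is fixed-parameter tractable when parameterized by the distance to clique $d$. The running time bound given by their proof is triple-exponential in~$d$.

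We first show that \MAPF{} is NP-hard on $n$-vertex graphs of minimum degree slightly below $3n/4$. Our main result is that above this threshold only the exceptional vertices matter. If $k$ vertices have degree less than $(3/4+\eps)n$, then \MAPF{} has a kernel of size polynomial in $k$ and can be decided in time $2^{O(k\log k)}+n^{O(1)}$. The parameter $k$ is always $O(d)$, and it can be zero when $d$ is linear in $n$. For the distance to clique itself we obtain a kernel with $O(d^2)$ vertices and running time $2^{O(d\log d)}+n^{O(1)}$. Under the Exponential Time Hypothesis, both exponents are optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

A fleet of robots that shares a warehouse floor has to be routed so that every robot arrives quickly and no two of them collide~\cite{WDM08}. \textsc{Multiagent Path Finding} (\MAPF) is the standard abstraction of this task, and it has many variants~\cite{Stern19}. In the one studied here, every agent has its own start and target in a graph, all agents move simultaneously, and two agents may not exchange positions along an edge. The objective is the \emph{makespan}, the number of turns until all agents have arrived.

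Minimizing the makespan is NP-hard~\cite{Sur10}. This has led to a search for \emph{parameters} of the input that make exact algorithms efficient~\cite{EGK23,FKKMO24}. For sparse networks the findings are largely negative. The problem is NP-hard on planar graphs of maximum degree $5$ with makespan $2$~\cite{FKKMO24}, on trees of vertex cover number $7$ and trees with $11$ leaves~\cite{FKKMOV25}, and on subdivided stars~\cite{Geft26}.

Dense networks behave better. The main theorem of Fioravantes, Knop, K\v{r}i\v{s}\v{t}an, Melissinos, Opler and Vu~\cite{FKKMOV25} states that \MAPF{} is fixed-parameter tractable when parameterized by the \emph{distance to clique} $d$, with no restriction on the number of agents or the makespan. Their proof passes to a subgraph with at most $2^{2^{d+5}}$ vertices and explores all placements of agents on it, which gives a triple-exponential bound on the running time. We are not aware of a later improvement. McManamon and Yu~\cite{MY26} recently bounded the worst-case makespan of several graph families, including graphs with many common neighbors, but such bounds do not determine the optimum of a given instance.

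\subsection*{Our Contribution}

The theorem of~\cite{FKKMOV25} raises two questions. Must the center of the network be a clique? And what is the true dependence on the parameter? We begin with the limits on what can be achieved. Throughout, $n$ is the number of vertices.

\begin{theorem}\label{thm:hard}
For every fixed $\gamma>0$, \MAPF{} with makespan $2$ is NP-complete on graphs of minimum degree at least $3n/4-n^{\gamma}$. Moreover, unless the Exponential Time Hypothesis (ETH) fails, \MAPF{} cannot be solved in time $2^{o(n)}$.
\end{theorem}

NP-hardness for makespan $2$ is known from~\cite{FKKMO24}; what we add is the degree condition. Our main result shows that the constant $3/4$ is exactly where the problem changes. Above it, the hard part of an instance is controlled by the number of vertices that violate the degree condition.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/4)$, and let $k$ be the number of vertices of degree less than $(3/4+\eps)n$. Then \MAPF{} has a kernel with $O(k^5)$ vertices and can be decided in time $2^{O(k\log k)}+n^{O(1)}$. A solution of minimum makespan, if one exists, can be constructed in time $2^{O(k\log k)}n^{O(1)}$.
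\end{theorem}

We always have $k=O(d)$, whereas a large complete graph with a perfect matching removed has $k=0$ and $d=n/2$. Theorem~\ref{thm:main} therefore improves the theorem of~\cite{FKKMOV25} in the parameter, in the size of the reduced instance, and in the running time. When the center is a clique, the kernel can be made smaller still.

\begin{theorem}\label{thm:dc}
Parameterized by the distance to clique $d$, \MAPF{} has a kernel with $O(d^2)$ vertices and can be decided in time $2^{O(d\log d)}+n^{O(1)}$.
\end{theorem}

Since $k,d\le n$, Theorem~\ref{thm:hard} rules out running times $2^{o(k)}n^{O(1)}$ and $2^{o(d)}n^{O(1)}$ under ETH.

We take the overall plan from~\cite{FKKMOV25}: route a small set of agents so that enough of them are outside the center in every turn, and insert the other agents by matchings. The main new ingredient is that a number of agents \emph{linear} in the parameter suffices for the first task, however long the schedule is. We also use switchings along $6$-cycles, as Coulson and Perarnau~\cite{CP19} do for conflict-free matchings, representative families~\cite{Mon85}, and a form of the expansion lemma~\cite{Tho10}. Selecting common neighbors of pairs of exceptional vertices by a matching goes back to~\cite{BJK13}. We prove the versions of these tools that we need.

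\section{Preliminaries}

Graphs are simple and undirected. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, $[a,b]$ for the set of integers from $a$ to $b$, and $[b]=[1,b]$.

A \emph{placement} of a set of agents in $G=(V,E)$ is an injective map from that set to $V$. Distinct agents $a,b$ \emph{swap} between placements $p$ and $p'$ if $p'(a)=p(b)$ and $p'(b)=p(a)$. The step from $p$ to $p'$ is \emph{legal} if $p'(a)\in N[p(a)]$ for every agent $a$ and no two agents swap. An instance $\I=\langle G,A,s_0,t,\ell\rangle$ of \MAPF{} consists of a graph, a set $A$ of agents, two placements $s_0,t$ of $A$, and a positive integer $\ell$. We call $s_0(a)$ the \emph{start} of $a$, $t(a)$ its \emph{target}, and both its \emph{endpoints}. A \emph{solution of makespan $\ell$} is a sequence of placements $s_0,s_1,\dots,s_\ell=t$ of $A$ in which every step is legal. The question is whether such a solution exists.

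Agents may wait, so makespan at most $\ell$ and makespan exactly $\ell$ are equivalent. Makespan at most $1$ can be checked directly. A shortest solution never repeats a placement, so we may replace $\ell$ by $\min\{\ell,n!\}$. The size of an instance is then polynomial in $n$.

\paragraph{Parameterized Complexity.}
A \emph{kernel} is a polynomial-time algorithm that turns an instance into an equivalent one whose size is bounded by a function of the parameter. By the sparsification lemma~\cite{IPZ01}, ETH implies that \textsc{3-SAT} has no $2^{o(|\varphi|)}$-time algorithm, where $|\varphi|$ is the number of variables and clauses. See~\cite{CFK15} for background. In all bounds, parameter values below $2$ are rounded up to $2$.

\paragraph{Structural Parameters.}
The \emph{distance to clique} $\dc(G)$ is the least number of vertices whose deletion leaves a complete graph. Let $d=\dc(G)$. If $n-d-1\ge(3/4+\eps)n$, then at most $d$ vertices have degree less than $(3/4+\eps)n$. Otherwise $n<(d+1)/(1/4-\eps)$. In both cases the parameter of Theorem~\ref{thm:main} is $O(d)$.

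We treat both parameters through one definition. For a partition $(M,Q)$ of $V$, let $\Delta$ be the maximum of $|Q\setminus N[v]|$ over $v\in Q$. For an integer $k\ge 2$, the partition is \emph{$k$-centralized} if
\[
|M|\le k\qquad\text{and}\qquad |Q|\ge 4\Delta+50k .
\]

\begin{observation}\label{obs:partition}
In both cases below, let $Q=V\setminus M$ and $k=\max\{2,|M|\}$.
\begin{enumerate}
\item[(a)] If $M$ is the set of vertices of degree less than $(3/4+\eps)n$ and $n\ge 13k/\eps$, then $(M,Q)$ is $k$-centralized.
\item[(b)] If $M$ is the vertex set of a maximal matching in the complement of $G$, then $|M|\le2\dc(G)$ and $Q$ is a clique. If also $n\ge51k$, then $(M,Q)$ is $k$-centralized.
\end{enumerate}
\end{observation}

Indeed, in (a) we have $\Delta\le n/4-\eps n\le n/4-13k$, so $4\Delta+50k\le n-2k\le|Q|$. In (b), the complement of $G$ has a vertex cover of size $\dc(G)$, and $\Delta=0$.

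\section{Dense Graphs Below the Threshold}

This section proves Theorem~\ref{thm:hard}. We reduce from the satisfiability of formulas $\varphi$ in which each clause has at most three literals, on distinct variables, and each literal occurs in at most two clauses. A 3-CNF formula is brought to this form by giving every occurrence its own variable and joining the copies of each variable by a cycle of implications~\cite{Tov84}. The size grows only linearly.

In a solution of makespan $2$, every agent $a$ satisfies $s_1(a)\in N[s_0(a)]\cap N[t(a)]$. We call the vertices in this intersection the \emph{options} of $a$.

\paragraph{Gadgets.}
For each variable $x$, take a cycle $v_0v_1v_2v_3$, an agent with start $v_0$ and target $v_2$, and an agent with start $v_1$ and target $v_3$. Assign the occurrences of $x$ to distinct vertices of $\{v_0,v_3\}$, and those of $\neg x$ to distinct vertices of $\{v_1,v_2\}$. For each clause $c$, take new vertices $p_c,q_c$ and an agent with start $p_c$ and target $q_c$. Join both $p_c$ and $q_c$ to the vertices assigned to the literals of $c$. Call this graph $H$. Its vertex set is the disjoint union of the set $S$ of starts and the set $T$ of targets. Let $g=|S|=|T|=O(|\varphi|)$.

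\begin{lemma}\label{lem:H}
The instance on $H$ has a solution of makespan $2$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
No clause vertex has two neighbors on one cycle. Hence the two agents of $x$ have options $\{v_1,v_3\}$ and $\{v_0,v_2\}$, respectively. The choice $(v_1,v_0)$ gives a swap in the first step, and $(v_3,v_2)$ gives a swap in the second. The other two choices give no swap. They occupy $\{v_1,v_2\}$ or $\{v_0,v_3\}$ in turn $1$, and we read them as $x$ being true or false, respectively.

The options of the agent of $c$ are the vertices assigned to its literals, and no other clause agent shares them. Such a vertex is left free by the variable agents exactly when its literal is true. A clause agent cannot take part in a swap, since $p_c$ and $q_c$ are not options of any agent. So solutions correspond to truth assignments together with a choice of a true literal in each clause.
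\end{proof}

\paragraph{Construction.}
For an integer $r\ge1$, add to $H$ sets $S'=\{x_1,\dots,x_r\}$ and $T'=\{y_1,\dots,y_r\}$, and a set $Z$ of $2r$ vertices. Make every vertex of $Z$ adjacent to all other vertices. Add all edges between $S'$ and $T$, all edges between $T'$ and $S$, and the edges $x_iy_j$ for $i\ne j$. For each $j\in[r]$, add two \emph{padding agents}, one from $x_j$ to $y_j$ and one from $y_j$ to $x_j$. Call the resulting graph $G$.

\paragraph{High-level idea.}
The new edges make the graph dense, but the only new options they offer lie in $Z$, and the padding agents need all of $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We have $N_G[x_j]\cap N_G[y_j]=Z$, so in any solution of makespan $2$ the $2r$ padding agents fill $Z$ in turn $1$. For $u\in S$ and $v\in T$ we have
\[
N_G[u]\cap N_G[v]=(N_H[u]\cap N_H[v])\cup Z .
\]
The original agents must therefore use their options in $H$, and they form a solution on $H$. Conversely, a solution on $H$ extends to $G$ by sending the padding agents through distinct vertices of $Z$. This creates no swap, as $Z$ contains no endpoint. By Lemma~\ref{lem:H}, the instance on $G$ is a yes-instance exactly when $\varphi$ is satisfiable.

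The graph $G$ has $n=4r+2g$ vertices and minimum degree at least $3r=3n/4-3g/2$. For $r=(2g)^{\lceil1/\gamma\rceil}$, the construction is polynomial and $3g/2\le n^\gamma$. Membership in NP is clear. The ETH bound follows from Lemma~\ref{lem:H}, since $H$ has $O(|\varphi|)$ vertices.
\end{proof}

\section{A Faster Algorithm for Centralized Networks}

We start with routing inside a dense set of vertices. The next lemma takes the place of the two-turn routing on cliques in~\cite{FKKMOV25}, and it allows the moves of some agents to be prescribed.

\begin{lemma}\label{lem:middle}
Let $Q\subseteq V$ satisfy $|Q\setminus N[v]|\le\Delta$ for all $v\in Q$. Let $A$ be the disjoint union of $B$ and $R$, and let $p,p'$ be placements of $A$ that map $R$ into $Q$. Let $\mu$ be a placement of $B$ such that the steps from $p|_B$ to $\mu$ and from $\mu$ to $p'|_B$ are legal. Suppose that $X=Q\setminus\mu(B)$ satisfies $|X|\ge\max\{|R|,4\Delta+11\}$. Then in polynomial time we can extend $\mu$ to a placement of $A$ such that $\mu(R)\subseteq X$ and the steps from $p$ to $\mu$ and from $\mu$ to $p'$ are legal.
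\end{lemma}

\begin{proof}
Add dummy agents to $R$ to obtain a set $R^+$ of size $|X|$, and extend $\mu$ by any bijection from $R^+$ to $X$. Dummies have no position under $p$ or $p'$ and never count as swapping. A vertex $x\in X$ \emph{suits} $a\in R^+$ if $a$ is a dummy or $x\in N[p(a)]\cap N[p'(a)]$. For each agent, at most $2\Delta$ vertices do not suit it. As $p$ and $p'$ are injective, each vertex fails to suit at most $2\Delta$ agents.

A \emph{defect} is an agent of $R$ whose vertex under $\mu$ does not suit it, or a pair of agents that swap between $\mu$ and some $r\in\{p,p'\}$. Every defect involves an agent of $R$. It suffices to show how to decrease the number of defects while it is positive.

Let $a\in R$ be involved in a defect. For $b,c\in R^+$ with $a,b,c$ distinct, let $\mu'$ agree with $\mu$ except that
\[
\mu'(a)=\mu(b),\qquad \mu'(b)=\mu(c),\qquad \mu'(c)=\mu(a).
\]
Fix $r\in\{p,p'\}$. The table gives a necessary condition for each swap between $\mu'$ and $r$ that involves $a$, $b$ or $c$. Here $f$ stands for some other agent.
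\begin{center}
\begin{tabular}{cll}
 & swapping pair & necessary condition\\\hline
(1) & $a,f$ & $\mu(f)=r(a)$ and $\mu(b)=r(f)$\\
(2) & $b,c$ & $\mu(a)=r(b)$\\
(3) & $a,b$ & $\mu(c)=r(a)$\\
(4) & $a,c$ & $\mu(b)=r(c)$\\
(5) & $b,f$ & $\mu(f)=r(b)$ and $\mu(c)=r(f)$\\
(6) & $c,f$ & $\mu(a)=r(f)$ and $\mu(f)=r(c)$
\end{tabular}
\end{center}
Since $\mu$ and $r$ are injective, each of (1) and (2) rules out at most one $b$, independently of $c$. Once $b$ is fixed, each of (3)--(6) rules out at most one $c$.

Choose $b\ne a$ so that $\mu(b)$ suits $a$, and (1) and (2) fail for both values of $r$. At most $2\Delta+5$ agents are excluded. Then choose $c\notin\{a,b\}$ so that $\mu(c)$ suits $b$, $\mu(a)$ suits $c$, and (3)--(6) fail for both values of $r$. At most $4\Delta+10<|R^+|$ agents are excluded. Under $\mu'$, none of $a,b,c$ is involved in a defect, and defects among the other agents are unchanged. So $\mu'$ has fewer defects than $\mu$.
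\end{proof}

Taking $Q=V$ and $B=\emptyset$ gives a counterpart to Theorem~\ref{thm:hard}.

\begin{corollary}
If $G$ has minimum degree at least $(3n+7)/4$, then every choice of starts and targets has a solution of makespan $2$.
\end{corollary}

\subsection{Graphs with few vertices of low degree}

We now prove Theorems~\ref{thm:main} and~\ref{thm:dc}. In Steps 1--4, we fix an instance $\I$ with a $k$-centralized partition $(M,Q)$, and all makespans $\ell$ are at least $2$. Let $A_0$ be the set of agents with an endpoint in $M$, and call the other agents \emph{ordinary}. The \emph{overflow} of $\I$ is
\[
\rho=\max\{0,|A|-|Q|\}.
\]
Every placement of $A$ puts at least $\rho$ agents on $M$. The proof has five steps.
\begin{enumerate}
\item We define \emph{cores}. These are partial schedules for at most $10k$ agents that keep at least $\rho$ agents on $M$.
\item We show that a solution of makespan $\ell$ exists if and only if a core of makespan $\ell$ does.
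\item We compute a small set $W\subseteq Q$ such that every core can be moved into $M\cup W$.
\item We build an equivalent instance $\K$ with $O(|W|+k)$ vertices.
\item We find a shortest core of $\K$ by exhaustive search.
\end{enumerate}

\subsubsection{Step 1.}

A \emph{core} of makespan $\ell$ consists of a set $B$ with $A_0\subseteq B\subseteq A$ and $|B|\le10k$, together with positions $s_i(a)\in V$ for \emph{some} of the pairs $(a,i)\in B\times[0,\ell]$. These positions are called \emph{specified}. For each $a\in B$, the positions in turns $0$ and $\ell$ are specified and are the start and target of $a$. We require:
\begin{enumerate}
\item[(C1)] $s_i(a)\in N[s_{i-1}(a)]$ whenever both positions are specified.
\item[(C2)] No two agents have the same specified position in one turn, and there is no swap in which all four positions are specified.
\item[(C3)] If $s_i(a)\in M$, then the positions of $a$ in the neighboring turns are specified.
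\item[(C4)] In every turn, at least $\rho$ agents of $B$ have a specified position in $M$.
\end{enumerate}
A core is \emph{complete} if all positions of agents of $B$ are specified.

A vertex is \emph{fresh} for $a$ in turn $i$ if it is not a specified position of another agent in turn $i-1$, $i$ or $i+1$. At most $30k$ vertices are not fresh for $a$ in a given turn, and at most $20k$ if the turn is $0$ or $\ell$.

\begin{observation}\label{obs:fresh}
If we add or change positions of a single agent, and every added or changed position is fresh in its turn, then (C2) is preserved.
\end{observation}

Indeed, a new collision or swap would involve an added or changed position. That position would equal the position of another agent in the same turn or a neighboring one.

\begin{lemma}\label{lem:complete}
Every core can be made complete by adding positions in $Q$.
\end{lemma}

\begin{proof}
Let $s_i(a)$ be unspecified. By (C3), each of $s_{i-1}(a)$ and $s_{i+1}(a)$ is unspecified or in $Q$. So at least $|Q|-2\Delta>30k$ choices of $s_i(a)\in Q$ respect (C1), and one of them is fresh. Specify it and repeat.
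\end{proof}

In the opposite direction, we \emph{trim} a core as follows. Remove from $B$ every agent that is never on $M$. Then erase every position $s_i(a)$ with $i\in[\ell-1]$ for which none of $s_{i-1}(a),s_i(a),s_{i+1}(a)$ is in $M$. The result is again a core.

\subsubsection{Step 2.}

A long solution may send many different agents through $M$. The point of the next lemma is that a small pool of agents can make all these visits in their place.

\begin{lemma}\label{lem:core}
For every $\ell\ge2$, the instance has a solution of makespan $\ell$ if and only if it has a core of makespan $\ell$. A core can be turned into a solution in time polynomial in $n$ and $\ell$.
\end{lemma}

\begin{proof}
\emph{From a core to a solution.} Make the core complete by Lemma~\ref{lem:complete}. The agents of $R=A\setminus B$ are ordinary. For $i\in[\ell-1]$, let $X_i=Q\setminus s_i(B)$. By (C4),
\[
|X_i|\ge|Q|-|B|+\rho\ge|R|,\qquad\text{and also}\qquad |X_i|\ge|Q|-10k\ge4\Delta+11 .
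\]
Extend each such $s_i$ to $A$ by placing $R$ on distinct vertices of $X_i$ arbitrarily. Then, for $i=1,\dots,\ell-1$ in this order, replace $s_i$ by the placement that Lemma~\ref{lem:middle} gives for $p=s_{i-1}$, $p'=s_{i+1}$ and $\mu=s_i|_B$. After the $i$-th replacement, the first $i+1$ steps are legal. So we end with a solution.

\emph{From a solution to a core.} Let $B_0$ be the set of agents that are on $M$ in one of the turns $0,1,2,\ell-2,\ell-1,\ell$. Then $A_0\subseteq B_0$ and $|B_0|\le6k$. For $a\notin B_0$, let $J(a)$ be the set of turns $i$ such that $a$ is on $M$ in turn $i-1$, $i$ or $i+1$. Note that $J(a)\subseteq[2,\ell-2]$. An \emph{excursion} of $a$ is a maximal interval $[i,j]$ of $J(a)$, together with the positions of $a$ during this interval. Its first and last positions lie in $Q$. Its \emph{span} is the interval $[i,j+1]$.

The spans of one agent are pairwise disjoint. If a span of $a$ contains turn $h$, then $a$ is on $M$ in some turn of $[h-2,h+1]$. Hence every turn lies in at most $c=\min\{4k,|A\setminus B_0|\}$ spans. Coloring intervals greedily from left to right, we can color the excursions with $c$ colors so that spans of equal color are disjoint.

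Choose a set $P\subseteq A\setminus B_0$ of $c$ agents, one per color, and let $B=B_0\cup P$. Then $|B|\le10k$. The agents of $B_0$ keep all their positions. An agent of $P$ keeps its endpoints and copies the positions of all excursions of its color. Its other positions are unspecified.

For an agent of $P$, the turns $1$ and $\ell-1$ are unspecified, and so is at least one turn between any two of its excursions. This gives (C1). Condition (C3) holds because excursions begin and end in $Q$. Every specified position, and every specified step, is copied from a single agent of the solution, and different agents of $B$ copy different agents at any given time. This gives (C2). Finally, in every turn the same vertices of $M$ are occupied as in the solution, which gives (C4).
\end{proof}

\subsubsection{Step 3.}

Call $W\subseteq Q$ \emph{sufficient} if
\begin{itemize}
\item $M\cup W$ contains both endpoints of every agent of $A_0$, and
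\item for every $\ell\ge2$ for which there is a core of makespan $\ell$, there is one whose specified positions all lie in $M\cup W$.
\end{itemize}
We find a sufficient set first in general, and then a smaller one when $Q$ is a clique.

\paragraph{The general case.}
A tuple $(x_1,\dots,x_q)$ \emph{avoids} the sets $Z_1,\dots,Z_q$ if $x_j\notin Z_j$ for all $j$.

\begin{lemma}\label{lem:rep}
Let $F$ be a set of $q$-tuples, $q\le3$, and let $z\ge1$. In polynomial time we can find $F^*\subseteq F$ of size $O(z^q)$ with the following property. If $Z_1,\dots,Z_q$ have size at most $z$ and are avoided by a tuple of $F$, then they are avoided by a tuple of $F^*$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Greedily choose tuples that pairwise differ in every coordinate. If we find $qz+1$ of them, they can serve as $F^*$, because each element of each $Z_j$ eliminates at most one. Otherwise, every tuple of $F$ agrees in some coordinate with one of at most $qz$ chosen tuples. So $F$ is a union of at most $q^2z$ subfamilies, each constant in some coordinate. Apply the induction hypothesis to the remaining coordinates of each subfamily, and take the union of the results.
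\end{proof}

\begin{lemma}\label{lem:general}
A sufficient set of size $O(k^5)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $*$ be a new symbol, and let $M^+$ consist of $M$ and the endpoints of the agents of $A_0$. Then $|M^+|\le3k$. We define two kinds of families.

For $m,m'\in M$ and $\alpha,\beta\in[3]$, the family $F_{m,\alpha,m',\beta}$ consists of the triples $(g,x,y)$ in which $g$ is an ordinary agent and
\begin{itemize}
\item if $\alpha=1$, then $x=*$ and $s_0(g)\in N(m)$;
\item if $\alpha=2$, then $x\in Q\cap N(m)\cap N[s_0(g)]$;
\item if $\alpha=3$, then $x=*$;
\item the same three conditions hold with $\beta,y,m',t(g)$ in place of $\alpha,x,m,s_0(g)$.
\end{itemize}
For $u,v\in M^+\cup\{*\}$ and $q\in[2]$, the family $F_{u,v,q}$ consists of the tuples $(x_1,\dots,x_q)\in Q^q$ such that consecutive members of $u,x_1,\dots,x_q,v$ are equal or adjacent. Here $*$ counts as adjacent to every vertex.

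Apply Lemma~\ref{lem:rep} with $z=40k$ to each of these $O(k^2)$ families. Let $W$ consist of $M^+\cap Q$, all vertices in the selected tuples, and the endpoints of all agents in the selected tuples. Then $|W|=O(k^5)$. We move a trimmed core into $M\cup W$ in two phases. Neither phase changes which turns are specified or any position in $M$, so only (C1) and (C2) need checking.

\emph{Phase 1: ordinary agents.} Process the ordinary agents $a\in B$ one at a time. Suppose that $a$ is first on $M$ in turn $i$, at vertex $m$, and last on $M$ in turn $\ell-j$, at vertex $m'$. Let $\alpha=\min\{i,3\}$ and $\beta=\min\{j,3\}$. Put $x=s_1(a)$ if $\alpha=2$, and $x=*$ otherwise. Put $y=s_{\ell-1}(a)$ if $\beta=2$, and $y=*$ otherwise. Then $(a,x,y)\in F_{m,\alpha,m',\beta}$. Define three sets:
\begin{itemize}
\item $Z_1$ contains the agents $g\neq a$ such that $s_0(g)$ is not fresh for $a$ in turn $0$, or $t(g)$ is not fresh for $a$ in turn $\ell$;
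\item $Z_2$ contains the vertices other than $x$ that are not fresh for $a$ in turn $1$;
\item $Z_3$ contains the vertices other than $y$ that are not fresh for $a$ in turn $\ell-1$.
\end{itemize}
These sets have size at most $40k$ and are avoided by $(a,x,y)$. So they are avoided by a selected triple $(g,x',y')$ of the same family. Note that $g\notin B\setminus\{a\}$, as $B\setminus\{a\}\subseteq Z_1$.

Replace $a$ by $g$. The agent $g$ uses its own endpoints, uses $x'$ in turn $1$ if $\alpha=2$, uses $y'$ in turn $\ell-1$ if $\beta=2$, and inherits all other positions of $a$. If $\alpha=3$, then turn $1$ is unspecified because the core is trimmed, and likewise for $\beta=3$ and turn $\ell-1$. Hence (C1) follows from the definition of the family. Every changed position is fresh, so (C2) follows from Observation~\ref{obs:fresh}.

\emph{Phase 2: the remaining positions.} A \emph{segment} of $a\in B$ is a maximal interval of $[\ell-1]$ throughout which $a$ has specified positions in $Q$. As the core is trimmed, a segment has $q\le2$ turns. Let $u$ and $v$ be the positions of $a$ just before and just after it, with $*$ standing for an unspecified position. Each of $u,v$ is $*$, a vertex of $M$, or an endpoint of $a$.

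Suppose that $a$ is ordinary and $u$ or $v$ is one of its endpoints, taken in turn $0$ or $\ell$. Then, by trimming, the segment is turn $1$ with $\alpha=2$, or turn $\ell-1$ with $\beta=2$. Phase 1 has already moved it into $W$.

In every other case $u,v\in M^+\cup\{*\}$, and the positions in the segment form a tuple of $F_{u,v,q}$. Let $Z_j$ consist of the vertices that are not fresh for $a$ in the $j$-th turn of the segment, except for the current position of $a$ in that turn. The current tuple avoids these sets, so some selected tuple does too. Substituting it preserves (C1), and it preserves (C2) by Observation~\ref{obs:fresh}. After all these segments have been treated one at a time, every specified position lies in $M\cup W$.
\end{proof}

\paragraph{The case of a clique.}
Here we use the following form of the expansion lemma.

\begin{lemma}\label{lem:crown}
Given a bipartite graph with sides $L$ and $Y$, we can find in polynomial time a partition $(L_1,L_2)$ of $L$ with $|N(L_1)|\le3|L_1|$, and pairwise disjoint three-element sets $P(\tau)\subseteq N(\tau)\setminus N(L_1)$ for $\tau\in L_2$.
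\end{lemma}

\begin{proof}
Start with $L_1=\emptyset$. Try to match three copies of each $\tau\in L\setminus L_1$ into $Y\setminus N(L_1)$. If this fails, Hall's theorem yields a nonempty $S\subseteq L\setminus L_1$ with $|N(S)\setminus N(L_1)|<3|S|$. Add $S$ to $L_1$, which preserves $|N(L_1)|\le3|L_1|$, and try again.
\end{proof}

We call the elements of $N(L_1)$ and of the sets $P(\tau)$ \emph{marked}. There are at most $3|L|$ of them.

\begin{lemma}\label{lem:clique}
If $Q$ is a clique, then a sufficient set of size $O(k^2)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Put $Q_u=N(u)\cap Q$ for $u\in M$, and $Q_*=Q$. Let $L$ be the set of \emph{labels} $(u,v)\in(M\cup\{*\})^2$, where $(*,*)$ is present in $10k$ copies. In a bipartite graph $H_1$, join the label $(u,v)$ to every ordinary agent $g$ with $s_0(g)\in Q_u$ and $t(g)\in Q_v$. In a bipartite graph $H_2$, join it to every vertex of $Q_u\cap Q_v$. Apply Lemma~\ref{lem:crown} to both graphs. Let $W$ consist of the marked vertices, the endpoints of the marked agents, and the endpoints in $Q$ of the agents of $A_0$. Then $|W|=O(k^2)$.

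Take a trimmed core. Write $\sigma_i(a)=s_i(a)$ if this position is specified and lies in $M$, and $\sigma_i(a)=*$ otherwise. Again we change only positions in $Q$, in two phases.

\emph{Phase 1: ordinary agents.} Give each ordinary $a\in B$ the label $(\sigma_1(a),\sigma_{\ell-1}(a))$, using different copies of $(*,*)$. The labels are distinct, since a vertex of $M$ holds at most one agent per turn. Each agent is adjacent to its label in $H_1$. So the agents with labels in $L_1$ are marked, and we keep them.

Erase the endpoints of all the other ordinary agents at once. Then replace these agents one at a time. An agent $a$ with label $\tau$ is replaced by some $g\in P(\tau)$, which uses its own endpoints and inherits the other positions of $a$. The new agents are distinct from each other and from the agents we kept, so no collision arises. Condition (C1) holds by the definition of $H_1$ and because $Q$ is a clique. A swap of $g$ in the first step can only be with the agent whose start is $s_1(a)$, so it rules out at most one value of $s_0(g)$. Likewise, the last step rules out at most one value of $t(g)$. One of the three agents in $P(\tau)$ therefore creates no swap with the positions specified so far, and we choose it.

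\emph{Phase 2: the remaining positions.} Process the turns $i\in[\ell-1]$ one at a time. Give each agent $a$ with a specified position $s_i(a)\in Q$ the label $(\sigma_{i-1}(a),\sigma_{i+1}(a))$. As the core is trimmed, this is not $(*,*)$, so the labels are distinct. The vertex $s_i(a)$ is adjacent to the label of $a$ in $H_2$. Positions with labels in $L_1$ are thus marked, and we keep them.

Erase the other labeled positions of turn $i$ at once, and choose them again one at a time from the corresponding sets $P(\tau)$. As before, (C1) holds and no collision arises. Each of the two steps next to turn $i$ rules out at most one vertex because of a swap, so a choice remains.

At the end, every specified position lies in $M\cup W$.
\end{proof}

\subsubsection{Step 4.}

Let $W$ be sufficient and put $U=M\cup W$. We construct an instance $\K$ with graph $G'$ and agent set $A'$.

The graph $G'$ consists of $G[U]$ and new sets $C$ and $D$, with $|C|=6|W|+50k$ and $|D|=|W|$. The set $C\cup D$ is a clique, every vertex of $C$ is adjacent to every vertex of $W$, and there are no other new edges. Let $Q'=W\cup C\cup D$. Each vertex of $Q'$ has at most $2|W|$ non-neighbors in $Q'$, and $|Q'|=8|W|+50k$. So $(M,Q')$ is $k$-centralized.

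We \emph{keep} every agent that has an endpoint in $U$. If its other endpoint is outside $U$, we \emph{relocate} that endpoint to $D$, in such a way that starts remain distinct and targets remain distinct. This is possible because such an agent is ordinary, so its endpoint in $U$ lies in $W$. At most $2|U|\le|Q'|$ agents are kept.

If $\rho=0$, we add no further agents. If $\rho>0$, we add \emph{fillers}, with both endpoints in $C\cup D$, until $|A'|=|Q'|+\rho$. There is room for them. Indeed, $s_0$ leaves exactly $n-|A|=|M|-\rho$ vertices of $G$ empty, so at most that many vertices of $U$ are not starts of kept agents. Using all free vertices of $C\cup D$ as starts would thus give at least $|V(G')|-(|M|-\rho)=|Q'|+\rho$ agents. The same count applies to targets.

The instances $\I$ and $\K$ have the same $k$, $M$, $A_0$ and $\rho$.

\begin{lemma}\label{lem:kernel}
For every $\ell\ge2$, the instance $\I$ has a core of makespan $\ell$ if and only if $\K$ does. A core of $\K$ can be turned into a core of $\I$ in time polynomial in $n$ and $\ell$.
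\end{lemma}

\begin{proof}
If $\I$ has a core, then it has one inside $U$, since $W$ is sufficient. The agents of that core are kept with unchanged endpoints, so it is also a core of $\K$.

Conversely, take a trimmed core of $\K$. Every specified position in a turn of $[\ell-1]$ lies in $M$ or has a neighbor in $M$, and hence lies in $U$. No vertex of $D$ has a neighbor in $U$. So if an agent starts in $D$, its position in turn $1$ is unspecified, and similarly for targets and turn $\ell-1$.

Erase the endpoints of all fillers, and restore all relocated endpoints to their true values. All specified positions are now vertices of $G$. By the previous paragraph, a restored endpoint takes part in no specified step. So (C1) and (C2) hold in $G$.

It remains to replace the fillers by real agents, which we do one at a time. If there is a filler $f$, then $\rho>0$, so $|A|>|Q|$. The positions $s_1(f)$ and $s_{\ell-1}(f)$ are unspecified or lie in $W$, because $C\cup D$ has no neighbor in $M$. At most $40k$ agents $g\in A$ have a start that is not fresh for $f$ in turn $0$, or a target that is not fresh for $f$ in turn $\ell$. The remaining agents are not in the current core, and in particular they are ordinary. Among them, at most $2\Delta$ would violate (C1) if they inherited the positions of $f$ in turns $1,\dots,\ell-1$. Since $|A|>40k+2\Delta$, a suitable $g$ exists. Replacing $f$ by $g$ preserves (C2) by Observation~\ref{obs:fresh}.

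Conditions (C3) and (C4) are unaffected, so we obtain a core of $\I$.
\end{proof}

\subsubsection{Step 5.}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dc}]
Check makespan at most $1$ directly. Compute $M$ and $k$ as in Observation~\ref{obs:partition}, using part (a) for Theorem~\ref{thm:main} and part (b) for Theorem~\ref{thm:dc}. In the latter case $k=O(d)$.

If $n$ is below the bound in the observation, then $n=O(k)$ and the instance is its own kernel. It has at most $n!=2^{O(k\log k)}$ placements, and a breadth-first search on them finds an optimal solution.

Otherwise $(M,Q)$ is $k$-centralized. Compute a sufficient set $W$ by Lemma~\ref{lem:general} or Lemma~\ref{lem:clique}, respectively, and build $\K$. It has $N=O(|W|+k)$ vertices, that is, $O(k^5)$ and $O(d^2)$ in the two cases. Both instances have $k$-centralized partitions. By Lemmas~\ref{lem:core} and~\ref{lem:kernel}, they have solutions for exactly the same makespans $\ell\ge2$. So $\K$, with makespan bound $\min\{\ell,N!\}$, is the required kernel.

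To solve $\K$, enumerate the sets $B$ with $A_0\subseteq B\subseteq A'$ and $|B|\le10k$. For each of them, form the graph whose vertices are the placements of $B$ in $G'$ with at least $\rho$ agents on $M$. Two placements are adjacent if the step between them is legal, so every vertex has a loop. The walks of length $\ell$ from the starts of $B$ to the targets of $B$ are exactly the complete cores of makespan $\ell$ on $B$. By Lemma~\ref{lem:complete}, breadth-first search in these graphs finds the least $\ell\ge2$ for which $\K$ has a core, or shows that there is none.

There are at most $(N+1)^{10k}$ sets $B$, and at most $N^{10k}$ placements for each. The search thus takes time $2^{O(k\log k)}$, and everything before it takes polynomial time. The core that is found has makespan $2^{O(k\log k)}$. Lemmas~\ref{lem:kernel} and~\ref{lem:core} turn it into an optimal solution of $\I$ in time $2^{O(k\log k)}n^{O(1)}$.
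\end{proof}

\section{Conclusion}

The tractability of \MAPF{} on centralized networks does not depend on the center being complete. It is enough that all but a few vertices are adjacent to slightly more than three quarters of the network, and no smaller constant suffices unless $\mathrm{P}=\mathrm{NP}$. In this range the problem has a polynomial kernel, and the dependence on the parameter is $2^{O(k\log k)}$.

Two questions remain open. First, our upper and lower bounds differ by a logarithmic factor in the exponent. Removing it from the upper bound would give a $2^{O(n)}$-time algorithm for \MAPF{} on all graphs. Second, we do not know whether the kernel for the distance to clique can be reduced to $O(d)$ vertices.

\end{document}
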